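\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{(\mathbb{C}^*)^2}
\newcommand{\SH}{\mathscr{H}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Newt}{\operatorname{Newt}}
\newcommand{\rmax}{\operatorname{\widetilde{max}}}

\begin{document}

\title{Full Ellipsoid Embeddings and Laurent Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

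\begin{abstract}
This article gives a short proof of the theorem of Casals and Vianna that each of nine
toric domains is fully filled by an infinite sequence of symplectic ellipsoids. A lattice
point count produces two Laurent polynomials, and Moser's argument turns them into the
embedding. The proof works directly in the open domain. It uses no almost toric
fibrations, blow-ups, inflation or pseudoholomorphic curves.
\end{abstract}

\maketitle

\section{Introduction}

The contribution of this article is an elementary proof of the main theorem of R.~Casals
and R.~Vianna \cite{CV}. That theorem provides the volume-filling ellipsoids in the
staircases of McDuff--Schlenk \cite{McSch}, Frenkel--M\"uller \cite{FM} and
Cristofaro-Gardiner--Kleinman \cite{CGK}, and in those of five further toric domains.

The existing proofs for these nine domains first fill a closed manifold, and then have to
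show that the ellipsoid can avoid the surfaces at infinity. Here the construction takes
place in $\T$ from the start, and the second step does not arise. The argument has an
algebraic half, in Section \ref{sec:main}, and a symplectic half, in Section
\ref{sec:kahler}.

\subsection{Context and Results}
Let $\mu=(\pi|z_1|^2,\pi|z_2|^2)$ be the moment map of $(\C^2,\omega_\st)$, and let
$E(a,b)=\{\mu_1/a+\mu_2/b<1\}$ be the open ellipsoid, of volume $ab/2$. The ellipsoid
embedding function of a symplectic $4$-manifold $(X,\omega)$, and its volume bound, are
\[
c_X(a):=\inf\{\sigma : E(1,a)\text{ embeds symplectically in }(X,\sigma\omega)\}
\ \geq\ \sqrt{\frac{a}{2\Vol(X)}}.
\]

\begin{definition}
A number $a\geq1$ is a \emph{sharp point} of $c_X$ if equality holds in this bound.
\end{definition}

To a convex polygon $\Omega\subset\R^2$ we associate the symplectic manifold
\[
M_\Omega:=\big(\Int\Omega\times\R^2/\Z^2,\ d\mu_1\wedge d\theta_1+d\mu_2\wedge d\theta_2\big).
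\]
It depends only on the integral affine equivalence class of $\Omega$. If $\Omega$ lies in
the positive quadrant, then $M_\Omega$ is the complement of the coordinate axes in the
toric domain $X_\Omega=\Int\mu^{-1}(\Omega)$. Both have volume $\Area(\Omega)$.

Let $\SH$ be the set of nine toric domains considered in \cite{CV}. Table \ref{tab:polygons}
lists their polygons, up to scale and integral affine equivalence. The position of the
polygon in the quadrant will play no role. In each row the integers $(m,n,G)$ satisfy
\[
2\Area(\Omega)=mn,\qquad \#(\partial\Omega\cap\Z^2)=G,\qquad mn\mid G.
\]

\begin{table}[ht]
\centering
\begin{tabular}{c|l|c|l}
 & Vertices of $\Omega$ & $(m,n,G)$ & Domain\\ \hline
1 & $(0,0),(1,0),(0,1)$ & $(1,1,3)$ & ball\\ \hline
2 & $(0,0),(1,0),(1,1),(0,1)$ & $(1,2,4)$ & polydisk\\
3 & $(0,0),(2,0),(0,1)$ & $(1,2,4)$ & $E(1,2)$\\ \hline
4 & $(1,0),(2,0),(2,1),(1,2),(0,2),(0,1)$ & $(2,3,6)$ & in $Bl_3(\mathbb{CP}^2)$\\
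5 & $(0,0),(2,0),(2,1),(1,2),(0,1)$ & $(2,3,6)$ & in $Bl_3(\mathbb{CP}^2)$\\
6 & $(0,0),(2,0),(1,2),(0,2)$ & $(2,3,6)$ & in $Bl_3(\mathbb{CP}^2)$\\
7 & $(0,0),(3,0),(0,2)$ & $(2,3,6)$ & $E(2,3)$\\ \hline
8 & $(0,0),(1,0),(2,1),(1,2),(0,1)$ & $(1,5,5)$ & in $Bl_4(\mathbb{CP}^2)$\\
9 & $(0,0),(2,0),(1,2),(0,1)$ & $(1,5,5)$ & in $Bl_4(\mathbb{CP}^2)$
\end{tabular}
\medskip
\caption{The nine domains in $\SH$.}\label{tab:polygons}
\end{table}

The main theorem of \cite{CV}, with the ellipsoids made explicit, is the following.

\begin{thm}\label{thm:main}
Let $X\in\SH$, and let $q,r$ be positive integers with
\begin{equation}\label{eq:markov}
1+mq^2+nr^2=Gqr.
\end{equation}
Then the open ellipsoid $E(mq/r,\,nr/q)$, which has the same volume as $X$, embeds
symplectically in $X$. In consequence, $c_X$ has a strictly increasing sequence of sharp
points, which converges to the larger root of $a+a^{-1}=G^2/(mn)-2$.
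\end{thm}

\begin{remark}
As in \cite{CV}, the theorem is the constructive half of the existence of a staircase.
The obstructions between consecutive sharp points are a separate result, proved in
\cite{CGHMP}.
\end{remark}

\begin{remark}
In \cite{CV} these toric domains are presented as complements of symplectic and
Lagrangian spheres in a closed almost toric manifold with base $\Omega$. The spheres lie
over $\partial\Omega$ and over the cuts, and the cuts can be taken arbitrarily short. So in
that presentation too, the domain has volume $\Area(\Omega)$ and contains any given compact
subset of $M_\Omega$. All of our embeddings take values in $M_\Omega$.
\end{remark}

The embeddings come from the following criterion, which holds for any lattice polygon.

\begin{thm}\label{thm:criterion}
Let $Q\subset\R^2$ be a convex lattice polygon, and let $F_1,F_2$ be Laurent polynomials
with exponents in $Q$. Suppose that there are positive integers $\alpha,\beta$ and local
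holomorphic coordinates $(u,v)$, centered at a point $p\in\T$, such that
\begin{equation}\label{eq:asymp}
\frac{|F_1|^2+|F_2|^2}{|u|^{2\alpha}+|v|^{2\beta}}\longrightarrow1
\qquad\text{as }(u,v)\to0.
\end{equation}
Then $E(\alpha,\beta)$ embeds symplectically in $M_Q$.
\end{thm}

\begin{example}
Let $Q$ have vertices $(0,0),(2,0),(0,2)$. Put $u=(x-1)+(y-1)^2$ and $v=y-1$. The quadratic
polynomials $F_1=u$ and $F_2=(x-1)^2=(u-v^2)^2$ satisfy \eqref{eq:asymp} with
$(\alpha,\beta)=(1,4)$. Hence $E(1,4)$ fills the ball $E(2,2)$.
\end{example}

\noindent{\bf Organization.} Section \ref{sec:prelim} collects the classical facts that we
use. Section \ref{sec:main} deduces Theorem \ref{thm:main} from Theorem
\ref{thm:criterion}, and Section \ref{sec:kahler} proves Theorem \ref{thm:criterion}.

\medskip
\noindent{\bf Relation to earlier work.} The proof in \cite{CV} fills a closed manifold by
almost toric mutations. It then displaces the surfaces at infinity by means of
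symplectic-tropical curves and isotopy theorems for symplectic and Lagrangian spheres. The
parallel proof of Cristofaro-Gardiner, Holm, Mandini and Pires \cite{CGHMP} replaces the
second step by a comparison theorem, which rests on \cite{CG} and hence on inflation and
Seiberg--Witten theory. McDuff and Siegel \cite{McSie} fill the closed manifolds by
inflating along cuspidal curves. Evans \cite{Evans} obtains their embeddings from those
curves by weighted blow-ups and the Nakai--Moishezon criterion, and also treats some
ellipsoid targets.

Both halves of the present proof adapt known ideas. The passage from algebraic positivity
to symplectic embeddings goes back to McDuff and Polterovich \cite{MP}. Its implementation
by a regularized maximum of potentials is taken from Witt Nystr\"om \cite{WN} and
Luef--Wang \cite{LW}, and Theorem \ref{thm:criterion} is a version for $\T$ of their results
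on closed manifolds. Proposition \ref{prop:segment} is modeled on the dimension count at the
node of an anticanonical curve, due to Liu--Xu--Zhuang \cite[Section 6]{LXZ} for the plane
and to Peng \cite[Proposition 2.22]{Peng} for smooth del Pezzo surfaces. Related uses of a
nodal curve appear in \cite{DHKRS,Sesh}. For the plane, our polynomials have the degrees
and cusps of the curves of Kashiwara \cite{Kash} and Orevkov \cite{Or}.

The simplification comes from two observations. First, the gluing can be done on $\T$ with
compact support, so there is no divisor to move. Second, it needs only the leading terms of
two polynomials. We never have to show that they define irreducible, rational or cuspidal
curves. We can therefore look for them in multiples of $\Omega$, and one count covers all
nine polygons, smooth or not.

\section{Preliminaries}\label{sec:prelim}

This section fixes notation and recalls the standard tools for the two halves of the proof.

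\subsection{Laurent Polynomials}
The Newton polygon $\Newt(f)$ of a non-zero $f\in\C[x^{\pm1},y^{\pm1}]$ is the convex hull
of its exponents. It satisfies $\Newt(fg)=\Newt(f)+\Newt(g)$. Let $\Omega$ be a convex
lattice polygon with area $A/2$ and $G$ boundary lattice points. For an integer $d\geq0$,
let $V_d$ be the space of Laurent polynomials with exponents in $d\Omega$. Pick's formula
gives
\begin{equation}\label{eq:pick}
\dim V_d=\tfrac12(Ad^2+Gd)+1.
\end{equation}
We use B\'ezout's theorem in the form of Bernstein and Kushnirenko \cite{Bern},
\cite[Section 5.5]{Fulton}: \emph{two coprime Laurent polynomials in $V_d$ and $V_{d'}$
have at most $Add'$ common zeros in $\T$, counted with intersection multiplicity.}

\subsection{K\"ahler Potentials}\label{ssec:potentials}
A \emph{potential} is a smooth strictly plurisubharmonic function $\varphi$. Its K\"ahler
form is $\omega_\varphi=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial\varphi$. Recall that
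$\log\sum|f_j|^2$ is plurisubharmonic if the $f_j$ are holomorphic. On $\T$ write
$\xi_j=\log|z_j|^2$ and $\theta_j=\arg(z_j)/2\pi$. If $\varphi$ depends only on $\xi$, then
\begin{equation}\label{eq:action}
\omega_\varphi=d\Big(\frac{\partial\varphi}{\partial\xi_1}\Big)\wedge d\theta_1
+d\Big(\frac{\partial\varphi}{\partial\xi_2}\Big)\wedge d\theta_2.
\end{equation}

\noindent{\bf Regularized maximum.} Fix a smooth convex function $\eta$ on $\R$ with
$\eta(a)=|a|$ for $|a|\geq1$, and set $\rmax(a,b)=\frac12(a+b+\eta(a-b))$. This equals
$\max(a,b)$ when $|a-b|\geq1$. It is convex, and its two partial derivatives are
non-negative with sum $1$. Hence the regularized maximum of two potentials is a potential.

\medskip
\noindent{\bf Moser's argument.} Let $\Phi,\varphi$ be potentials on $\T$ whose difference
is constant outside a compact set. The forms on the segment from $\omega_\Phi$ to
$\omega_\varphi$ are K\"ahler, and they differ by differentials of compactly supported
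$1$-forms. Moser's flow therefore has compact support, and it gives a symplectomorphism
$(\T,\omega_\Phi)\cong(\T,\omega_\varphi)$.

\section{Sharp Sequences from a Nodal Curve}\label{sec:main}

In this section we prove Theorem \ref{thm:main}, taking Theorem \ref{thm:criterion} for
granted. Fix a polygon $\Omega$ from Table \ref{tab:polygons}, and set $A=mn$ and
$k=G/A\in\{1,2,3\}$.

\subsection{The Nodal Curve}
The coordinate axes at $p$ will be the two branches of a node.

\begin{lemma}\label{lem:nodal}
There is an irreducible Laurent polynomial $N$ with $\Newt(N)=k\Omega$ such that $N=uv$ in
suitable holomorphic coordinates $(u,v)$ centered at $p=(1,1)$.
\end{lemma}

\begin{proof}
Put $s=x-1$ and $t=y-1$, and take $N$ from the following list.
\[
\begin{array}{c|l|l|l}
 & N & \text{quadratic part in }s,t & \text{remainder}\\ \hline
1 & st+s^3+t^3 & st & s^3+t^3\\
2 & s^2+t^2+s^2t^2 & s^2+t^2 & s^2t^2\\
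3 & s^2+t^2+s^4 & s^2+t^2 & s^4\\
4 & ys^2+xt^2+(x-y)^2 & 2(s^2-st+t^2) & st(s+t)\\
5 & (y+1)s^2+xt^2 & 2s^2+t^2 & st(s+t)\\
6 & s^2+(x+1)t^2 & s^2+2t^2 & st^2\\
7 & xs^2+t^2 & s^2+t^2 & s^3\\
8 & ys^2+xt^2-st & s^2-st+t^2 & st(s+t)\\
9 & s^2+st+xt^2 & s^2+st+t^2 & st^2
\end{array}
\]
Expanding in $x,y$ shows that $\Newt(N)=k\Omega$. The quadratic part is non-degenerate, so
the holomorphic Morse lemma provides $(u,v)$.

In rows 2 and 3, $N$ is a quadratic in $t$ with coprime coefficients in $\C[s]$. Its
discriminant $-4s^2(1+s^2)$ is not a square, so $N$ is irreducible. In the other rows, $N$
is the sum of two coprime forms in $s,t$, of degrees $2$ and $3$. If it is a product of two
polynomials, then one of them is homogeneous in $s,t$. That factor divides both forms, so it
is constant.
\end{proof}

\subsection{Polynomials with Prescribed Leading Terms}
We now expand Laurent polynomials as power series in $(u,v)$.

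\begin{prop}\label{prop:segment}
Let $d,i,j$ be positive integers with
\[
i+j=Gd,\qquad 0<ij-Ad^2\leq\gcd(i,j).
\]
Then there is $f\in V_d$ whose series contains both $u^i$ and $v^j$, and contains no
monomial $u^av^b$ with $a/i+b/j<1$.
\end{prop}

\begin{proof}
For a non-zero series, let $\nu$ be the minimum of $a/i+b/j$ over its monomials $u^av^b$.
Note that $\nu$ is additive on products. The exponents with $a/i+b/j<1$ are half of the
lattice points of $[0,i]\times[0,j]$ off the diagonal $a/i+b/j=1$. By \eqref{eq:pick}, their
number is
\[
\tfrac12\big(ij+i+j-\gcd(i,j)\big)\leq\tfrac12(Ad^2+Gd)<\dim V_d.
\]
Hence there is a non-zero $f\in V_d$ with $\nu(f)\geq1$.

Write $f=N^eh$, where $h$ is a Laurent polynomial coprime to $N$. We have
$\Newt(h)+ek\Omega\subseteq d\Omega$. Comparing widths gives $ek\leq d$, and comparing
support functions gives $h\in V_{d-ek}$. Let $i'$ and $j'$ be the vanishing orders of
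$h(u,0)$ and $h(0,v)$. Then $i'\geq i\,\nu(h)$ and $j'\geq j\,\nu(h)$. Since $N=uv$, the sum
$i'+j'$ is the intersection multiplicity of $h$ and $N$ at $p$. B\'ezout's theorem gives
\begin{equation}\label{eq:bezout}
Gd\,\nu(h)\ \leq\ i'+j'\ \leq\ Ak(d-ek)=G(d-ek).
\end{equation}
Thus $\nu(h)\leq1-ek/d$. On the other hand,
\[
\nu(N)=\frac{i+j}{ij}<\frac{Gd}{Ad^2}=\frac kd.
\]
If $e>0$, then $\nu(f)=e\,\nu(N)+\nu(h)<1$, a contradiction. So $f=h$. Now $i'\geq i$ and
$j'\geq j$, while $i'+j'\leq Gd=i+j$ by \eqref{eq:bezout}. Therefore $i'=i$ and $j'=j$.
\end{proof}

\subsection{Arithmetic of the Sharp Sequences}\label{ssec:arith}
We generate solutions of \eqref{eq:markov} by Vieta jumping, as in \cite{CV}. Call $mq^2$
and $nr^2$ the \emph{weights} of a positive solution $(q,r)$. The integer $q'=Gr/m-q$
satisfies $mqq'=1+nr^2$, and $(q',r)$ is again a positive solution. The same holds with the
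roles of $q$ and $r$ exchanged.

Start from $(q,r)=(1,1)$ in rows 1--7 and from $(2,1)$ in rows 8--9, and jump in $q$ and $r$
alternately, beginning with $q$. This gives positive integers $w_0,w_1,w_2,\ldots$ such that
any two consecutive ones are the weights of a solution, and
\[
w_0\leq w_1,\qquad w_{l-1}w_{l+1}=(1+w_l)^2.
\]
The ratios $a_l=w_{l+1}/w_l\geq1$ are therefore strictly increasing, and $w_l\to\infty$.
Dividing \eqref{eq:markov} by $\sqrt{w_lw_{l+1}}=qr\sqrt{mn}$ shows that
$a_l^{1/2}+a_l^{-1/2}\to G/\sqrt{mn}$. Hence $a_l$ converges to the larger root of
$a+a^{-1}=G^2/(mn)-2$. The four sequences are those of \cite{CV}:
\[
\begin{array}{c|l|c}
(m,n,G) & w_0,w_1,w_2,\ldots & \lim a_l\\ \hline
(1,1,3) & 1,1,4,25,169,\ldots & (7+3\sqrt5)/2\\
(1,2,4) & 1,2,9,50,289,\ldots & 3+2\sqrt2\\
(2,3,6) & 2,3,8,27,98,\ldots & 2+\sqrt3\\
(1,5,5) & 4,5,9,20,49,\ldots & (3+\sqrt5)/2
\end{array}
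\]

\subsection{Proof of Theorem \ref{thm:main}}
Let $(q,r)$ solve \eqref{eq:markov}, with weights $\alpha=mq^2$ and $\beta=nr^2$. Take
\[
(d,i,j)=(r,\ mq,\ Gr-mq).
\]
Then $qi=\alpha$, and $qj=\beta+1$ by \eqref{eq:markov}. Hence $ij=m(\beta+1)=Ad^2+m$. Since
$m$ divides both $i$ and $j$, Proposition \ref{prop:segment} applies and gives $f\in V_r$.
The power $F_1=f^q\in V_{qr}$ contains $u^\alpha$, and all of its monomials satisfy
$a/\alpha+b/(\beta+1)\geq1$. In the same way, $(d,i,j)=(q,\,Gq-nr,\,nr)$ gives $g\in V_q$. The
power $F_2=g^r\in V_{qr}$ contains $v^\beta$, and all of its monomials satisfy
$a/(\alpha+1)+b/\beta\geq1$. After multiplying by constants, we have
\[
F_1=u^\alpha+R_1,\qquad F_2=v^\beta+R_2,
\]
where $R_1$ and $R_2$ contain only monomials $u^av^b$ with $a/\alpha+b/\beta>1$.

Put $S=|u|^{2\alpha}+|v|^{2\beta}$. Such a monomial satisfies
$|u^av^b|^2\leq S^{a/\alpha+b/\beta}=o(S)$ near $p$. Each of $R_1,R_2$ is a finite sum of
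such monomials multiplied by holomorphic functions, so $|R_1|^2+|R_2|^2=o(S)$. This proves
\eqref{eq:asymp}.

Theorem \ref{thm:criterion} with $Q=qr\,\Omega$ now embeds $E(mq^2,nr^2)$ in $M_{qr\Omega}$.
Dividing the symplectic forms by $qr$, we obtain
\[
E(mq/r,\,nr/q)\hookrightarrow M_\Omega\subseteq X.
\]
Both ends have volume $mn/2$. So the ratio of the larger weight to the smaller is a sharp
point of $c_X$, and the sequence $(a_l)$ of Subsection \ref{ssec:arith} has the required
properties.\qed

\section{Symplectic Ellipsoids in the Algebraic Torus}\label{sec:kahler}

This section proves Theorem \ref{thm:criterion}. We write down one potential for $M_Q$ and
one for the ellipsoid, and we use $\log(|F_1|^2+|F_2|^2)$ to pass from one to the other.
As above, $S=|u|^{2\alpha}+|v|^{2\beta}$.

\subsection{The Two Models}

\begin{lemma}\label{lem:target}
The function $\varphi=\log\sum_{w\in Q\cap\Z^2}e^{\langle w,\xi\rangle}$ is a potential on
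$\T$, and $(\T,\omega_\varphi)$ embeds symplectically in $M_Q$.
\end{lemma}

\begin{proof}
Give each lattice point $w\in Q$ the probability $e^{\langle w,\xi\rangle-\varphi}>0$. The
gradient and Hessian of $\varphi$ in $\xi$ are the mean and covariance of this distribution.
So the Hessian is positive definite, and $\nabla\varphi$ is an embedding of $\R^2$ into
$\Int Q$. By \eqref{eq:action}, the map $(\nabla\varphi,\theta)$ is symplectic.
\end{proof}

The second model places an ellipsoid of fixed symplectic size in an arbitrarily small
neighborhood of the origin. For $\tau\in(0,1)$ and $\varepsilon\in(0,1]$, set
\[
E_\tau=\overline{E(\tau^3\alpha,\tau^3\beta)},\qquad
\rho=\tau^2\log(\varepsilon+S)+|u|^2+|v|^2,\qquad
W=\Big\{S\leq\frac{\varepsilon\tau}{1-\tau}\Big\}\subset\C^2.
\]

\begin{lemma}\label{lem:source}
There is a symplectomorphism $(\C^2,\omega_\st)\to(\C^2,\omega_\rho)$, depending smoothly on
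$(\tau,\varepsilon)$, which maps $E_\tau$ into $W$.
\end{lemma}

\begin{proof}
The potential $\rho$ is a smooth function of $|u|^2$ and $|v|^2$. Let $\rho_1,\rho_2\geq1$ be
its partial derivatives in these two variables, and consider the smooth proper map
\[
\Xi(u,v)=\big(u\sqrt{\rho_1/\pi},\ v\sqrt{\rho_2/\pi}\big).
\]
It preserves the angles, and $\mu\circ\Xi=(|u|^2\rho_1,|v|^2\rho_2)$. By \eqref{eq:action},
$\Xi^*\omega_\st=\omega_\rho$ off the axes, and hence everywhere. So $\Xi$ is a proper local
diffeomorphism of $\C^2$, and therefore a diffeomorphism. Finally,
\[
\Big(\frac{\mu_1}{\alpha}+\frac{\mu_2}{\beta}\Big)\circ\Xi
=\frac{\tau^2S}{\varepsilon+S}+\frac{|u|^2}{\alpha}+\frac{|v|^2}{\beta}.
\]
On $\Xi^{-1}(E_\tau)$ this gives $S/(\varepsilon+S)\leq\tau$, which is the inequality
defining $W$. Thus $\Xi^{-1}$ is the required map.
\end{proof}

\subsection{Gluing the Models}\label{ssec:glue}
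Fix $\tau\in(0,1)$ and a point $c\in\Int Q$, and put $\ell=\langle c,\xi\rangle$, a
pluriharmonic function. Define $\psi:\T\to[-\infty,\infty)$ by
\[
\psi=\tau\log\big(|F_1|^2+|F_2|^2\big)+\frac{1-\tau}{2}\,(\varphi+\ell).
\]
It is continuous, and it is a potential away from the common zeros of $F_1$ and $F_2$.

Since the exponents of $F_1,F_2$ lie in $Q$, the Cauchy--Schwarz inequality gives
$\log(|F_1|^2+|F_2|^2)\leq\varphi+O(1)$. Since $c$ is an interior point, we have
$\varphi\geq\max_{w\in Q}\langle w,\xi\rangle\geq\ell+\delta|\xi|$ for some $\delta>0$.
Therefore
\begin{equation}\label{eq:infinity}
\varphi-\psi\ \geq\ \frac{1-\tau}{2}\,\delta|\xi|-O(1)\qquad\text{on }\T.
\end{equation}
By \eqref{eq:asymp}, there is a closed coordinate ball $B$ around $p$ such that
\begin{equation}\label{eq:pole}
\psi=\tau\log S+O(1)\qquad\text{on }B\setminus\{p\}.
\end{equation}
The ball and both bounds $O(1)$ can be taken independent of $\tau$. We now choose three
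constants, in order.

\begin{enumerate}
\item[(a)] Choose $C_1$ such that $\rho-C_1<\psi-1$ on $\partial B$, for all
$\varepsilon\in(0,1]$.

\item[(b)] Choose $\varepsilon$ so small that $W\subset\Int B$ and $\psi<\rho-C_1-1$ on $W$.
This is possible because $W$ shrinks to $p$ as $\varepsilon\to0$, and on $W$ we have
$\rho\geq\tau^2\log\varepsilon$ and
$\psi\leq\tau\log\varepsilon+\tau\log\frac{\tau}{1-\tau}+O(1)$ by \eqref{eq:pole}, while
$(\tau^2-\tau)\log\varepsilon\to+\infty$.

\item[(c)] Choose $C_2$ such that $\varphi-C_2<\rho-C_1-1$ on $W$.
\end{enumerate}
Set
\[
\Phi=\begin{cases}
\rmax\big(\rmax(\rho-C_1,\ \psi),\ \varphi-C_2\big)&\text{on }B,\\[2pt]
\rmax\big(\psi,\ \varphi-C_2\big)&\text{on }\T\setminus B.
\end{cases}
\]
By (a), the two formulas agree near $\partial B$. Near any point where $\psi=-\infty$, the
function $\psi$ drops out of the formula. Hence $\Phi$ is a potential on all of $\T$. It
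equals $\rho-C_1$ near $W$, by (b) and (c). It equals $\varphi-C_2$ outside a compact set, by
\eqref{eq:infinity}. Lemma \ref{lem:source}, Moser's argument and Lemma \ref{lem:target} now
give a symplectic embedding
\[
\iota_\tau:\ E_\tau\hookrightarrow(W,\omega_\rho)\subset(\T,\omega_\Phi)
\cong(\T,\omega_\varphi)\hookrightarrow M_Q.
\]
Since $c_X$ is an infimum and $\tau<1$ is arbitrary, this already suffices for the sharp
points in Theorem \ref{thm:main}.

\subsection{The Open Ellipsoid}
A standard exhaustion argument finishes the proof of Theorem \ref{thm:criterion}. Each of
$C_1$, $1/\varepsilon$ and $C_2$ only has to exceed a threshold. That threshold is locally
bounded in $\tau$ once the earlier constants have been chosen continuously. So all three can
be taken to be smooth functions of $\tau\in(0,1)$. By \eqref{eq:infinity}, the supports of
the Moser flows are then locally uniformly compact, and $\iota_\tau$ depends smoothly on
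$\tau$.

Take a sequence $\tau_1<\tau_2<\cdots$ converging to $1$. The maps
$\iota_\tau|_{E_{\tau_l}}$, for $\tau\in[\tau_l,\tau_{l+1}]$, form a path of symplectic
embeddings of a closed ellipsoid. Its velocity field is Hamiltonian, as the ellipsoid is
simply connected. Extending the Hamiltonian to $M_Q$ with compact support, we obtain a
symplectomorphism $\gamma_l$ of $M_Q$ such that
$\gamma_l\circ\iota_{\tau_{l+1}}=\iota_{\tau_l}$ on $E_{\tau_l}$. The embeddings
$\gamma_1\circ\cdots\circ\gamma_{l-1}\circ\iota_{\tau_l}$ therefore extend one another. Their
union is a symplectic embedding of $E(\alpha,\beta)=\bigcup_lE_{\tau_l}$ in $M_Q$.\qed

\begin{thebibliography}{99}

\bibitem{Bern} D.~N.~Bernstein, \emph{The number of roots of a system of equations},
Funct. Anal. Appl. 9 (1975).

\bibitem{CV} R.~Casals and R.~Vianna, \emph{Full ellipsoid embeddings and toric mutations},
Selecta Math. 28 (2022); arXiv:2004.13232.

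\bibitem{CG} D.~Cristofaro-Gardiner, \emph{Symplectic embeddings from concave toric domains
into convex ones}, J. Differential Geom. 112 (2019).

\bibitem{CGHMP} D.~Cristofaro-Gardiner, T.~Holm, A.~Mandini and A.~R.~Pires, \emph{On
infinite staircases in toric symplectic four-manifolds}, arXiv:2004.13062.

\bibitem{CGK} D.~Cristofaro-Gardiner and A.~Kleinman, \emph{Ehrhart functions and symplectic
embeddings of ellipsoids}, J. London Math. Soc. 101 (2020).

\bibitem{DHKRS} M.~Dumnicki, B.~Harbourne, A.~K\"uronya, J.~Ro\'e and T.~Szemberg,
\emph{Very general monomial valuations of $\mathbb{P}^2$ and a Nagata type conjecture},
arXiv:1312.5549.

\bibitem{Evans} J.~D.~Evans, \emph{Weighted Seshadri constants and ellipsoid embeddings},
arXiv:2605.27574.

\bibitem{FM} D.~Frenkel and D.~M\"uller, \emph{Symplectic embeddings of 4-dimensional
ellipsoids into cubes}, J. Symplectic Geom. 13 (2015).

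\bibitem{Fulton} W.~Fulton, \emph{Introduction to Toric Varieties}, Princeton University
Press, 1993.

\bibitem{Kash} H.~Kashiwara, \emph{Fonctions rationnelles de type $(0,1)$ sur le plan
projectif complexe}, Osaka J. Math. 24 (1987).

\bibitem{LXZ} Y.~Liu, C.~Xu and Z.~Zhuang, \emph{Finite generation for valuations computing
stability thresholds and applications to K-stability}, Ann. of Math. 196 (2022);
arXiv:2102.09405.

\bibitem{LW} F.~Luef and X.~Wang, \emph{Gaussian Gabor frames, Seshadri constants and
generalized Buser--Sarnak invariants}, arXiv:2107.04988.

\bibitem{MP} D.~McDuff and L.~Polterovich, \emph{Symplectic packings and algebraic geometry},
Invent. Math. 115 (1994).

\bibitem{McSch} D.~McDuff and F.~Schlenk, \emph{The embedding capacity of 4-dimensional
symplectic ellipsoids}, Ann. of Math. 175 (2012).

\bibitem{McSie} D.~McDuff and K.~Siegel, \emph{Singular algebraic curves and infinite
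symplectic staircases}, arXiv:2404.14702.

\bibitem{Or} S.~Yu.~Orevkov, \emph{On rational cuspidal curves I}, Math. Ann. 324 (2002).

\bibitem{Peng} J.~Peng, \emph{$\mathbb{G}_m$-equivariant degenerations of del Pezzo
surfaces}, arXiv:2503.06612.

\bibitem{WN} D.~Witt Nystr\"om, \emph{Okounkov bodies and the K\"ahler geometry of projective
manifolds}, arXiv:1510.00510.

\bibitem{Sesh} \emph{Maximal multipoint Seshadri constants and non-polyhedral nef cones},
preprint, arXiv:2612.07738.

\end{thebibliography}

\end{document}
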